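\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Xm}{X^{\mathrm{m}}}
\newcommand{\Ym}{Y^{\mathrm{m}}}
\newcommand{\Xe}{X^{\mathrm{e}}}
\newcommand{\Ye}{Y^{\mathrm{e}}}
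\newcommand{\HH}{\mathbb{H}}
\newcommand{\hH}{\hat{\mathbb{H}}}
\newcommand{\CBDI}{\mathrm{CBDI}}

\title{Branching processes with L\'evy--Khintchine drift-interaction:\\
a short proof of the boundary classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foucart and Rebotier built Fellerian extensions, at $0$ and at $\infty$, of continuous-state branching processes with a L\'evy--Khintchine drift, and found criteria for these boundaries to be entrance, exit or regular. We give a shorter proof. One monotone limit produces an extension at both boundaries, for an arbitrary pair of mechanisms. The criteria are then obtained by integrating Dynkin's formula for $x\mapsto e^{-xz}$ with respect to $z$. Neither excursion measures nor limits of first-passage times are needed. Several hypotheses turn out to be unnecessary, among them the absence of a diffusive part.
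\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

A continuous-state branching process with drift-interaction (CBDI) describes a population which reproduces according to a branching mechanism $\Psi$ and is subject to a density-dependent drift $-\hat\Psi$. Its generator is
\begin{equation}\label{eq:gen}
\cX f(x)=x\mathrm{L}^{\Psi}f(x)-\hat\Psi(x)f'(x),
\end{equation}
where $\mathrm{L}^\Psi$ generates the L\'evy process with Laplace exponent $\Psi$. A quadratic $\hat\Psi$ gives Lambert's logistic process \cite{Lambert}, whose boundary $\infty$ was classified by Foucart \cite{F19}. For general drifts, extinction, explosion and coming down from infinity are studied by Li, Yang and Zhou \cite{LYZ}, and the last two by Rebotier \cite{Reb}.
\smallskip

Foucart and Rebotier \cite{FR} consider the case where $\hat\Psi$ is itself a branching mechanism. Let $\cY$ be the operator \eqref{eq:gen} with $\Psi$ and $\hat\Psi$ exchanged, and put $\ee^y(x)=e^{-xy}$. Then
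\begin{equation}\label{eq:gendual}
\cX\ee^y(x)=\big(x\Psi(y)+y\hat\Psi(x)\big)e^{-xy}=\cY\ee^x(y).
\end{equation}
Starting from this Laplace duality, they extend the minimal process, which is stopped at the boundary, first at $\infty$ and then at $0$ \cite[Theorems 3.6 and 5.5]{FR}. They decide absorption by comparing two parameters, $\theta$ and $\varrho$, with $1$ \cite[Theorems 4.1 and 6.1]{FR}. Accessibility follows by duality \cite[Theorems 4.2 and 6.2]{FR}, and the outcome is the classification \cite[Corollary 7.1]{FR}.
\smallskip

Our purpose is to prove this whole chain of results more simply. No statement of \cite{FR} is used. Apart from textbook material, we rely only on standard existence, uniqueness and comparison theorems for stochastic equations with locally Lipschitz drift. The applications to regularly varying mechanisms in \cite[Sections 7.2--7.4]{FR} are not revisited. There are two simplifications.
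\smallskip

The first concerns the construction. With bounded jumps, the duality is elementary. We write it in conditional form, so that it contains the Markov and Feller properties, and pass it through monotone limits. Doob's inequality makes these limits locally uniform. This gives a single process $\Xe$, of which the two extensions of \cite{FR} are special cases.
\smallskip

The second concerns absorption. The relevant Lyapunov function is a mixture $h=\int h_z\,\mu(\dd z)$, where $h_z=\ee^z$ at $\infty$ and $h_z=1-\ee^z$ at $0$. We observe that $\int(\cX h_z)^+\mu(\dd z)$ is bounded. Fubini's theorem then gives Dynkin's formula for $h$ \emph{started from the boundary}, with no boundary term. A negative drift forces absorption at once. A positive drift gives an inequality at a fixed time, which passes to the limit and rules absorption out.
\smallskip

Much is borrowed. The parameters and, up to a truncation, the Lyapunov functions are those of \cite{FR}; the parameter $\theta$ originates in \cite{F22}. Capping the jumps and adding a vanishing immigration are the approximations of \cite{FR}, which builds on \cite{F19,FZ}. The duality computation is that of Ethier and Kurtz \cite[Section 4.4]{EK}, and the link between Laplace duality and the Feller property is developed by Foucart and Vidmar \cite{FV}. Locally uniform convergence as the initial value tends to $\infty$ appears, under other hypotheses, in \cite{Reb}. The closest precursor of our Dynkin formula is due to Berestycki, D\"oring, Mytnik and Zambotti \cite[Section 3]{BDMZ}. For self-similar equations with stable noise, they obtain such a formula at $0$ for a power function, by regularizing It\^o's formula.
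\smallskip

Section~\ref{sec:prel} fixes the notation and states the background. The extension is built in Section~\ref{sec:ext}, absorption is treated in Section~\ref{sec:abs}, and the classification is deduced in Section~\ref{sec:class}.

\section{Preliminaries}\label{sec:prel}

\textbf{Notation.} The space $[0,\infty]$ carries the metric $d(x,y)=|e^{-x}-e^{-y}|$. For every $x\in[0,\infty]$, we set $e^{-xv}=1$ if $v=0$ and $e^{-xv}=0$ if $v=\infty$. Thus $e^{-xv}$ is always continuous in its first variable. These are the conventions $0^+\cdot\infty$, $\infty^-\cdot0$ of \cite{FR,FV}. We write $\cD$ for the set of $f\in\mathrm{C}^2([0,\infty))$ such that $f,f',f''$ decay exponentially, and put $f(\infty)=0$.

\subsection{Terminology of boundaries}

Let $Z$ be a c\`adl\`ag Markov process on $[0,\infty]$. A boundary $\Delta\in\{0,\infty\}$ is \emph{accessible} if it is hit with positive probability from every point of $(0,\infty)$, and \emph{inaccessible} if it is hit from none. It is \emph{absorbing} if $Z\equiv\Delta$, \emph{instantaneous} if $\inf\{t>0:Z_t\ne\Delta\}=0$, and \emph{continuous} if there is no $t$ with $Z_{t-}=\Delta\neq Z_t$, in each case $\PP_\Delta$-a.s. It is an \emph{entrance} if inaccessible and non-absorbing, an \emph{exit} if accessible and absorbing, and \emph{regular} if accessible and non-absorbing. We set
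\[\zeta=\inf\big\{t\ge0: Z_{t-}\text{ or }Z_t\in\{0,\infty\}\big\}.\]

\subsection{L\'evy--Khintchine functions, scale functions and potential measures}

A \emph{mechanism} is a function
\[\Psi(x)=\mathrm{a}x^2-\gamma x+\int_{(0,\infty]}\big(e^{-xu}-1+xu\one_{\{u\le1\}}\big)\pi(\dd u),\qquad x\in[0,\infty),\]
with $\mathrm{a}\ge0$, $\gamma\in\mathbb{R}$ and $\int(1\wedge u^2)\pi(\dd u)<\infty$. The killing rate is $\pi(\{\infty\})=-\Psi(0)$. A mechanism is convex and grows at most quadratically. We fix two of them, with decompositions
\[\Psi=\Sigma-\Phi,\qquad\hat\Psi=\hat\Sigma-\hat\Phi,\]
where $\Sigma,\hat\Sigma$ are non-negative mechanisms and $\Phi,\hat\Phi$ are Bernstein functions. The ratio $\Sigma(z)/z$ is non-decreasing and $\Phi(z)/z$ is non-increasing. Consider the conditions
\[\HH_1:\ \int_0^1\frac{\dd u}{\Phi(u)}=\infty,\qquad \HH_2:\ \int_1^\infty\frac{\dd u}{\Sigma(u)}=\infty.\]
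Their analogues for $\hat\Phi,\hat\Sigma$ are $\hH_1,\hH_2$, and $\neg$ denotes negation.

Under $\neg\hH_2$, the mechanism $\hat\Sigma$ has a scale function $\hat W$, positive and non-decreasing on $(0,\infty)$. Under $\neg\hH_1$, let $S$ be a subordinator with exponent $\hat\Phi$, and put $\hat U_c=\int_0^\infty e^{-ct}\PP(S_t\in\cdot)\dd t$ for $c\ge0$. These are Radon measures on $[0,\infty)$, with $\hat U_c\le\hat U:=\hat U_0$. By \cite[Chapters III and VII]{Bertoin},
\begin{equation}\label{eq:WU}
\frac1{\hat\Sigma(x)}=\int_0^\infty e^{-xz}\hat W(z)\dd z,\qquad
\frac1{c+\hat\Phi(x)}=\int_{[0,\infty)} e^{-xz}\hat U_c(\dd z),\qquad x>0.
\end{equation}

\subsection{Minimal CBDIs: stochastic equation and martingale problem}

In \eqref{eq:gen} we have
\[\mathrm{L}^\Psi f(x)=\mathrm{a}f''(x)+\gamma f'(x)+\int_{(0,\infty]}\big(f(x+u)-f(x)-uf'(x)\one_{\{u\le1\}}\big)\pi(\dd u).\]
For $f\in\cD$, Taylor's formula gives
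\begin{equation}\label{eq:bound}
|\cX f(x)|\le Cx\sup_{[x,\infty)}\big(|f|+|f'|+|f''|\big)+C(1+x^2)|f'(x)|.
\end{equation}
Hence $\cX f\in\mathrm{C}([0,\infty])$, with $\cX f(\infty):=0$.

On a space with a filtration $(\cF_t)$ satisfying the usual conditions, take a Brownian motion $B$ and an independent Poisson measure $\cN$ on $(0,\infty)^2\times(0,\infty]$ with intensity $\dd s\,\dd r\,\pi(\dd u)$. Let $\bar\cN$ be the compensated measure, and consider
\begin{equation}\label{eq:sde}
\begin{split}
Z_t=x&+\int_0^t\sqrt{2\mathrm{a}Z_s}\,\dd B_s+\int_0^t\big(\gamma Z_s-\hat\Psi(Z_s)\big)\dd s\\
&+\int_0^t\!\int_0^{Z_{s-}}\!\!\int_{(0,1]}u\,\bar\cN(\dd s,\dd r,\dd u)+\int_0^t\!\int_0^{Z_{s-}}\!\!\int_{(1,\infty]}(u\wedge n)\,\cN(\dd s,\dd r,\dd u).
\end{split}
\end{equation}
Note that $-\hat\Psi(x)\le C(1+x)$, by convexity.

\begin{known}\label{thm:known}\
\begin{enumerate}[(1)]
\item If $2\le n<\infty$ and $\hat\Psi$ is locally Lipschitz on $[0,\infty)$, then \eqref{eq:sde} has a unique $[0,\infty)$-valued strong solution for each $x\in[0,\infty)$. It is a.s.\ non-decreasing in $x$, in $n$ and in $-\hat\Psi$.
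\item For $n=\infty$, any $\hat\Psi$ and $x\in(0,\infty)$, there is a unique strong solution up to time $\zeta$. Absorbed at the boundary it reaches, it is called the minimal $\CBDI(\Psi,\hat\Psi)$ and denoted by $\Xm$. It is a.s.\ non-decreasing in $-\hat\Psi$. A c\`adl\`ag process $Z$, started at $x$ and stopped at $\zeta$, has the law of $\Xm$ if and only if $f(Z_t)-\int_0^{t\wedge\zeta}\cX f(Z_s)\dd s$ is a martingale for all $f\in\cD$.
\end{enumerate}
\end{known}

Part (1) is a case of \cite[Theorems 2.2 and 2.5]{DL}. Part (2) is its usual localization to compact subsets of $(0,\infty)$, see \cite[Proposition 1]{PP} and \cite[Theorem 3.1]{LYZ}, together with the equivalence of stochastic equations and martingale problems \cite[Theorem 2.3]{Kurtz}. In (1), Gronwall's lemma shows that $t\mapsto\E[Z_t]$ is locally bounded. The same estimate shows that a minimal CBDI with bounded jumps does not explode.

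We write $\Ym$ for the minimal $\CBDI(\hat\Psi,\Psi)$, and $\PP^y$ for its law from $y$. Minimal processes started at a boundary stay there. An \emph{extension} of $\Xm$ is a c\`adl\`ag Feller process on $[0,\infty]$ which, started in $(0,\infty)$ and stopped at $\zeta$, has the law of $\Xm$.

\section{Extension at both boundaries}\label{sec:ext}

For $n\ge2$, let $\Psi^n$ be the mechanism obtained by replacing $\pi$ with its image under $u\mapsto u\wedge n$.

\begin{theo}\label{thm:ext} Let $\Psi,\hat\Psi$ be any mechanisms.
\begin{enumerate}[(1)]
\item There is an extension $\Xe$ of $\Xm$ such that
\begin{equation}\label{eq:dual}
\E_x[e^{-\Xe_ty}]=\E^y[e^{-x\Ym_t}],\qquad x,y\in[0,\infty],\ t\ge0.
\end{equation}
Each boundary is continuous, and is either absorbing or instantaneous.
\item The boundary $0$ is absorbing under $\hH_1$, and $\infty$ is absorbing under $\hH_2$.
\item Fix $x\in[0,\infty]$. Under $\hH_1$, the extensions associated with $(\Psi^n,\hat\Psi)$ can be coupled so as to increase to $\Xe$. For any $\hat\Psi$ and any $c_n\downarrow0$, those associated with $(\Psi,\hat\Psi-c_n)$ can be coupled so as to decrease to $\Xe$. Both convergences are a.s.\ locally uniform in time, and so hold in the Skorokhod space.
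\end{enumerate}
\end{theo}

\subsection{Monotone limits}

\begin{lem}\label{lem:doob}
Let $(Z^j)$ be a monotone sequence of c\`adl\`ag $[0,\infty]$-valued processes adapted to one filtration, with pointwise limit $Z$. Suppose that, for each $f\in\cD$, there are uniformly bounded processes $b^j$, converging pointwise to some $b$, such that $f(Z^j_t)-\int_0^tb^j_s\dd s$ is a martingale. Then $f(Z_t)-\int_0^tb_s\dd s$ is a martingale, and $Z^j\to Z$ locally uniformly a.s. In particular $Z$ is c\`adl\`ag.
\end{lem}

\begin{proof}
The martingales converge in $L^2$ at each fixed time, which gives the first claim. Doob's inequality, with $f=\ee^1$, shows that $\sup_{s\le t}d(Z^i_s,Z^j_s)\to0$ in $L^2$ as $i,j\to\infty$. By Fatou's lemma, $\sup_{s\le t}d(Z_s,Z^j_s)\to0$ in $L^2$. This last sequence is non-increasing, so it tends to $0$ a.s.
\end{proof}

For $k\ge2$, let $\hat\Psi^{[k]}$ be obtained by moving to $\infty$ the mass that $\hat\pi$ gives to $(k,\infty)$. Then $\Psi^n$ decreases in $n$, $\hat\Psi^{[k]}$ increases in $k$, and
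\begin{equation}\label{eq:approx}
0\le\Psi^n(y)-\Psi(y)\le\pi((1,\infty])e^{-ny},\qquad 0\le\hat\Psi-\hat\Psi^{[k]}\le\hat\pi((k,\infty)).
\end{equation}
For $y\in(0,\infty)$, put $G^{\Psi,\hat\Psi}_t(x,y)=\E^y[e^{-x\Ym_t}]$. This is continuous and non-increasing in $x\in[0,\infty]$. Subtracting $c\ge0$ from $\hat\Psi$ sends $\Ym$ to $\infty$ at the additional rate $c\Ym_t$, so that
\begin{equation}\label{eq:FK}
G^{\Psi,\hat\Psi-c}_t(x,y)=\E^y\big[e^{-x\Ym_t}e^{-c\int_0^t\Ym_s\dd s};\ \Ym_t<\infty\big].
\end{equation}

\begin{lem}\label{lem:G}
The functions $G_t(\cdot,y)$ converge uniformly on $[0,\infty]$ along each of the approximations
\begin{enumerate}[(a)]
\item $(\Psi,\hat\Psi^{[k]})\to(\Psi,\hat\Psi)$;
\item $(\Psi,\hat\Psi-c_n)\to(\Psi,\hat\Psi)$, where $c_n\downarrow0$;
\item $(\Psi^n,\hat\Psi-c)\to(\Psi,\hat\Psi-c)$, where $c\ge0$ and the minimal $\CBDI(\hat\Psi,\Psi)$ does not explode.
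\end{enumerate}
\end{lem}

\begin{proof}
The functions are monotone and the limit is continuous, so pointwise convergence suffices. On $\{\Ym_t<\infty\}$, the path of $\Ym$ is bounded on $[0,t]$. This gives (b), by \eqref{eq:FK}. It also gives (a), because the minimal $\CBDI(\hat\Psi^{[k]},\Psi)$ is $\Ym$ sent to $\infty$ at its first jump larger than $k$.

For (c), let $Y^n$ be the minimal $\CBDI(\hat\Psi,\Psi^n)$ driven by the same noise as $\Ym$, and $\cY_n$ its generator. By comparison, $Y^n\uparrow Y\le\Ym$. For $f\in\cD$ we have $\cY_nf(0)=0$, and \eqref{eq:approx} shows that $\cY_nf(Y^n_s)\to\cY f(Y_s)\one_{\{Y_s>0\}}$ boundedly. By Lemma~\ref{lem:doob} and Theorem~\ref{thm:known}(2), the stopped process $Y_{\cdot\wedge\zeta}$ has the law of $\Ym$. Since $\Ym$ does not explode, $Y$ can only be stopped at $0$. Thus $Y_{t\wedge\zeta}\le Y_t\le\Ym_t$, and equality of the laws forces $Y_t=\Ym_t$ a.s. Now use \eqref{eq:FK}, noting that $v\mapsto e^{-xv}$ is left-continuous on $[0,\infty)$ even for $x=\infty$.
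\end{proof}

Call an adapted c\`adl\`ag process $Z$, defined on the space carrying $(B,\cN)$, a \emph{dual solution} for $(\Psi,\hat\Psi)$ if
\begin{enumerate}[(S1)]
\item $f(Z_t)-\int_0^t\cX f(Z_s)\dd s$ is a martingale for every $f\in\cD$;
\item $\E[e^{-Z_{s+t}y}\mid\cF_s]=G^{\Psi,\hat\Psi}_t(Z_s,y)$ for all $s,t\ge0$ and $y\in(0,\infty)$;
\item a.s., at every jump time $s$ of $Z$, we have $Z_s>Z_{s-}$ and $\cN$ has an atom $(s,r,u)$ with $r\le Z_{s-}$.
\end{enumerate}
The same $(B,\cN)$ is used for $\Psi$ and for all the $\Psi^n$.

\begin{lem}\label{lem:stable}
Consider a monotone sequence of dual solutions whose mechanisms are constant, or follow one of the approximations (a)--(c). It converges locally uniformly, a.s., to a dual solution for the limiting mechanisms.
\end{lem}

\begin{proof}
For $f\in\cD$, the generators applied to $f$ converge uniformly. Indeed, in (a) and (b) the drifts converge uniformly, and in (c) the difference is $x\int_{(n,\infty]}(f(x+n)-f(x+u))\pi(\dd u)$. The limit is continuous on $[0,\infty]$, so Lemma~\ref{lem:doob} gives (S1) and locally uniform convergence. Lemma~\ref{lem:G} gives (S2). Finally, left limits converge, and a jump time of the limit is a jump time of all but finitely many terms. As $\cN$ has at most one atom at each time, (S3) follows.
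\end{proof}

\subsection{Proof of Theorem \ref{thm:ext}}

\textbf{Step 1: bounded jumps.} Write $\hat\Psi^{[k]}=\hat\Psi_0-c$ with $c=\hat\pi((k,\infty])$. The mechanism $\hat\Psi_0$ has bounded jumps, so it is smooth on $[0,\infty)$. For $x<\infty$, let $Z=X^{n,k}(x)$ be the solution of \eqref{eq:sde} with $\hat\Psi^{[k]}$ in place of $\hat\Psi$. We claim that it is a dual solution for $(\Psi^n,\hat\Psi^{[k]})$. Property (S3) is read off the equation, and (S1) is It\^o's formula.

For (S2), fix $s_0\ge0$ and $A\in\cF_{s_0}$. On a product space, take an independent minimal $\CBDI(\hat\Psi_0,\Psi^n)$, say $Y$, started at $y$. Put $\psi(x,v)=x\Psi^n(v)+v\hat\Psi^{[k]}(x)$ and
\[F_{s,t}=\one_A\,e^{-Z_{s_0+s}Y_t-c\int_0^tY_r\dd r},\qquad H(s,t)=\E[F_{s,t}],\qquad I(s,t)=\E[\psi(Z_{s_0+s},Y_t)F_{s,t}].\]
Since $|\Psi^n(v)|+|\hat\Psi_0(v)|\le Cv(1+v)$, we have $|\psi(x,v)|e^{-xv}\le C'(1+x+v)$. The first-moment bounds therefore make $I$ locally bounded. By \eqref{eq:gendual} and Dynkin's formula in each variable,
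\[H(s,t)=H(0,t)+\int_0^sI(r,t)\dd r=H(s,0)+\int_0^tI(s,r)\dd r.\]
Integrate both expressions along the segment $s+t=T$. The double integrals of $I$ coincide, so $\int_0^TH(0,t)\dd t=\int_0^TH(s,0)\dd s$ for all $T$. By right-continuity $H(T,0)=H(0,T)$, which is (S2) in view of \eqref{eq:FK}.
\smallskip

\textbf{Step 2: the limit.} By comparison, the following limits are monotone:
\begin{equation}\label{eq:def}
\Xe(x)=\lim_{k\to\infty}\!\downarrow\ \lim_{n\to\infty}\!\uparrow X^{n,k}(x)\quad(x<\infty),\qquad \Xe(\infty)=\lim_{j\to\infty}\!\uparrow\Xe(j).
\end{equation}
Apply Lemma~\ref{lem:stable} three times. The limit in $n$ is case (c), because the minimal $\CBDI(\hat\Psi_0,\Psi)$ has bounded jumps. The limit in $k$ is case (a), and in the last limit the mechanisms are constant. Hence $\Xe(x)$ is a dual solution for $(\Psi,\hat\Psi)$, for every $x\in[0,\infty]$.

Put $P_tf(x)=\E[f(\Xe_t(x))]$. Property (S2) at $s=0$ is \eqref{eq:dual}, the cases $y\in\{0,\infty\}$ being trivial. In particular $P_t\ee^y$ is continuous. By the Stone--Weierstrass theorem, $P_t$ preserves $\mathrm{C}([0,\infty])$, and (S2) becomes $\E[f(\Xe_{s+t})\mid\cF_s]=P_tf(\Xe_s)$ for all continuous $f$. So $\Xe$ is a c\`adl\`ag Feller process. It extends $\Xm$ by (S1) and Theorem~\ref{thm:known}(2). By (S3), it never jumps from $0$ or $\infty$.

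Let $\tau=\inf\{t>0:\Xe_t\ne\Delta\}$. If $\Delta$ is not instantaneous, then $\PP_\Delta(\tau>0)=1$ by Blumenthal's law. On $\{\tau<\infty\}$ we would have $\Xe_\tau=\Xe_{\tau-}=\Delta$, and the strong Markov property would keep the process at $\Delta$ beyond $\tau$. Thus $\tau=\infty$ a.s. This proves (1).
\smallskip

\textbf{Step 3: proof of (2).} Let $p(x)=d(x,\Delta)$. It suffices to find a concave $\omega$ on $[0,1]$, positive on $(0,1]$, with $\cX p\le\omega\circ p$ and $\int_0^1\dd v/\omega(v)=\infty$. Indeed, by (S1) and Jensen's inequality, $m(t)=\E_\Delta[p(\Xe_t)]$ then satisfies $m'\le\omega(m)$ and $m(0)=0$, whence $m\equiv0$. Set $C=1+|\Psi(1)|+\hat\Sigma''(1)$.

For $\Delta=0$, take $\omega(v)=Cv+\hat\Phi(v)$. The inequality follows from \eqref{eq:gendual}, since $e^{-x}\hat\Phi(x)\le\hat\Phi(xe^{-x})$ and $xe^{-x}\le1-e^{-x}$. The integral diverges under $\hH_1$, because $v=O(\hat\Phi(v))$ at $0$ unless $\hat\Phi\equiv0$.

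For $\Delta=\infty$, take $\omega(v)=vQ(-\log v)$, where $Q(x)=C(1+x)+\hat\Sigma(1+x)$. Then $\cX p(x)\le Q(x)e^{-x}=\omega(p(x))$, and $\omega$ is concave because $Q''\le C\le Q'$. The integral equals $\int_0^\infty\dd x/Q(x)$. It diverges under $\hH_2$, because $x=O(\hat\Sigma(x))$ at $\infty$ unless $\hat\Sigma\equiv0$.
\smallskip

\textbf{Step 4: proof of (3).} By comparison, the processes \eqref{eq:def} for $(\Psi^n,\hat\Psi)$ increase with $n$, and those for $(\Psi,\hat\Psi-c_n)$ decrease. Under $\hH_1$, part (2) and \eqref{eq:dual} at $x=0$ show that $\Ym$ does not explode. Cases (c) and (b) of Lemma~\ref{lem:stable} finish the proof.\qed

\section{Absorption and non-absorption}\label{sec:abs}

\subsection{The parameters $\theta$ and $\varrho$}

For $x>0$, set
\[\theta(x)=x\int_0^\infty e^{-xz}\frac{\Phi(z)}z\hat W(z)\dd z,\qquad
\varrho(x)=x\int_{[0,\infty)}e^{-xz}\frac{\Sigma(z)}z\hat U(\dd z),\]
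where $\Sigma(z)/z$ is extended to $z=0$ by continuity. Let $\overline\theta_{\Phi,\hat\Sigma}$ and $\underline\theta_{\Phi,\hat\Sigma}$ be the upper and lower limits of $\theta$ at $\infty$. Let $\overline\varrho_{\Sigma,\hat\Phi}$ and $\underline\varrho_{\Sigma,\hat\Phi}$ be those of $\varrho$ at $0$.

\begin{theo}\label{thm:infty} Assume $\neg\hH_2$.
\begin{enumerate}[(i)]
\item If $\overline\theta_{\Phi,\hat\Sigma}<1$, then $\infty$ is non-absorbing and instantaneous for $\Xe$.
\item If $\underline\theta_{\Phi,\hat\Sigma}>1$, then every extension of $\Xm$ with $\infty$ continuous, and in particular $\Xe$, is absorbed at $\infty$.
\end{enumerate}
\end{theo}

\begin{theo}\label{thm:zero} Assume $\neg\hH_1$.
\begin{enumerate}[(i)]
\item If $\overline\varrho_{\Sigma,\hat\Phi}<1$, then $0$ is non-absorbing and instantaneous for $\Xe$.
\item If $\underline\varrho_{\Sigma,\hat\Phi}>1$, then every extension of $\Xm$ with $0$ continuous, and in particular $\Xe$, is absorbed at $0$.
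\end{enumerate}
\end{theo}

\subsection{Dynkin's formula from the boundary}

Fix $\Delta\in\{0,\infty\}$ and let $V_\eta=\{x:d(x,\Delta)<\eta\}$ for $0<\eta<1$. For $z\in(0,\infty)$, put $h_z=\ee^z$ if $\Delta=\infty$, and $h_z=1-\ee^z$ if $\Delta=0$. For $\Xe$, the next lemma is contained in (S1). It is needed only to cover arbitrary extensions in the statements (ii).

\begin{lem}\label{lem:any}
Let $Z$ be an extension of $\Xm$ with $\Delta$ continuous. If $\Delta=0$, assume $\hat\Psi(0)=0$. Let $\sigma$ be the exit time from $V_\eta$, and $T=t\wedge\sigma$. Then
\begin{equation}\label{eq:any}
\E_\Delta[h_z(Z_T)]=\E_\Delta\int_0^T\cX h_z(Z_s)\dd s.
\end{equation}
\end{lem}

\begin{proof}
First let $f\in\cD$ be constant on some $V_{2\delta}$. Let $T_m$ be the minimum of $T$ and the time of the $m$-th jump of $d$-size larger than $\delta$. For $\epsilon<\delta$, put $R_0=0$ and
\[S_j=\inf\{s\ge R_{j-1}:Z_s\notin V_\epsilon\},\qquad R_j=\inf\{s\ge S_j:Z_s=\Delta\}.\]
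These times tend to $\infty$, as paths are c\`adl\`ag. Telescoping gives
\[f(Z_{T_m})-f(\Delta)=\sum_j\big(f(Z_{R_j\wedge T_m})-f(Z_{S_j\wedge T_m})\big)+\sum_{j:\,S_j\le T_m}\big(f(Z_{S_j})-f(\Delta)\big).\]
A non-zero term of the second sum requires a jump of $d$-size larger than $\delta$, starting within distance $\epsilon$ of $\Delta$. Up to $T_m$ there are at most $m$ jumps of that size, and none starts at $\Delta$. So the second sum is bounded by $2m\|f\|_\infty$ and vanishes a.s.\ for small $\epsilon$.

The partial sums of the first sum are then bounded too. On $[S_j\wedge T_m,R_j\wedge T_m]$ the process evolves as $\Xm$, by the strong Markov property. The first sum therefore has mean $\E_\Delta\int_0^{T_m}\one_{A_\epsilon}(s)\cX f(Z_s)\dd s$, where $A_\epsilon=\bigcup_j[S_j,R_j)$. This set contains $\{s:Z_s\notin V_\epsilon\}$, and $\cX f(\Delta)=0$. Letting $\epsilon\to0$, then $m\to\infty$, we get
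\begin{equation}\label{eq:flat}
\E_\Delta[f(Z_T)]-f(\Delta)=\E_\Delta\int_0^T\cX f(Z_s)\dd s.
\end{equation}

Now take $\chi$ smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. If $\Delta=\infty$, let $f_\epsilon(x)=e^{-xz}\chi(\epsilon x)$. Then $\cX f_\epsilon\to\cX\ee^z$ uniformly, by \eqref{eq:bound}. If $\Delta=0$, let $f_\epsilon=\ee^z+w_\epsilon$ with $w_\epsilon(x)=(1-e^{-xz})\chi(x/\epsilon)$. This function is supported in $[0,2\epsilon]$, with $|w_\epsilon|\le C\epsilon$, $|w_\epsilon'|\le C$ and $|w_\epsilon''|\le C/\epsilon$. Thanks to the factor $x$ in \eqref{eq:bound}, $\cX w_\epsilon$ is bounded uniformly in $\epsilon$. It vanishes outside $(0,2\epsilon]$, since $\hat\Psi(0)=0$. In both cases, \eqref{eq:flat} for $f_\epsilon$ gives \eqref{eq:any} by dominated convergence.
\end{proof}

Given a finite non-zero measure $\mu$ on $(0,\infty)$, put
\[h=\int h_z\,\mu(\dd z),\qquad\Lambda=\int\cX h_z\,\mu(\dd z).\]
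The function $h$ is continuous and non-negative on $[0,\infty]$, and vanishes only at $\Delta$.

\begin{lem}\label{lem:mix} Assume that
\begin{equation}\label{eq:onesided}
\sup_{x}\int\big(\cX h_z(x)\big)^+\mu(\dd z)<\infty.
\end{equation}
\begin{enumerate}[(1)]
\item If $Z$ satisfies (S1), then $\E[h(Z_t)]\ge\E\int_0^t\Lambda(Z_s)\dd s$.
\item If $Z$ is as in Lemma~\ref{lem:any} and $\Lambda\le0$ on some $V_\eta$, then $\Delta$ is absorbing for $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:onesided} and the Fubini--Tonelli theorem, Dynkin's formula for $h_z$ may be integrated against $\mu$. This gives (1), since $h(Z_0)\ge0$. In (2), it gives
\[\E_\Delta[h(Z_{t\wedge\sigma})]=\E_\Delta\int_0^{t\wedge\sigma}\Lambda(Z_s)\dd s\le0.\]
So $Z_{t\wedge\sigma}=\Delta$ a.s.\ for every $t$. As $Z_\sigma\notin V_\eta$ on $\{\sigma<\infty\}$, we conclude that $\sigma=\infty$ and $Z\equiv\Delta$.
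\end{proof}

\begin{rem}
The excursion argument of \cite[Lemma 4.14]{FR} uses only that the Lyapunov function vanishes at the boundary and yields a supermartingale for the minimal process. In general these two facts do not force absorption. The function $x\wedge1$ has both properties for Brownian motion absorbed at $0$, yet reflection provides a continuous extension. Here the additional information is supplied by Lemma~\ref{lem:any} and \eqref{eq:onesided}.
\end{rem}

\subsection{Proof of Theorem \ref{thm:infty}}

Take $\mu(\dd z)=\one_{(0,1]}(z)\hat W(z)z^{-1}\dd z$. It is finite, because $\int_0^\infty e^{-z}\hat W(z)z^{-1}\dd z=\int_1^\infty\dd u/\hat\Sigma(u)$. We have $\Lambda(\infty)=0$ and, by \eqref{eq:gendual},
\[\Lambda(x)=\int_0^1e^{-xz}\Big(\hat\Psi(x)+x\frac{\Psi(z)}z\Big)\hat W(z)\dd z,\qquad x<\infty.\]
Since $\hat\Psi\le\hat\Sigma$, and $\Psi(z)/z\le|\Psi(1)|$ on $(0,1]$ by convexity, \eqref{eq:onesided} holds with the bound $1+|\Psi(1)|\hat W(1)$.

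As $x\to\infty$, extending the integral to $(0,\infty)$ makes an exponentially small error. By \eqref{eq:WU}, the terms in $\hat\Sigma$ and $\Phi$ then contribute $1-\theta(x)$. On $(0,1]$, the terms in $\hat\Phi$ and $\Sigma$ contribute at most $(\hat\Phi(x)+x\Sigma(1))/\hat\Sigma(x)$ in absolute value. This tends to $0$, because $\neg\hH_2$ forces $x/\hat\Sigma(x)\to0$. Thus
\[\Lambda(x)=1-\theta(x)+o(1),\qquad x\to\infty,\]
and (ii) follows from Lemma~\ref{lem:mix}(2).

For (i), choose $0<\kappa<1-\overline\theta_{\Phi,\hat\Sigma}$. Put $\varphi=\Lambda\wedge\kappa$ on $[0,\infty)$ and $\varphi(\infty)=\kappa$, so that $\varphi\in\mathrm{C}([0,\infty])$. With the same $\mu$, the pair $(\Psi^n,\hat\Psi^{[k]})$ satisfies \eqref{eq:onesided} for the same reasons as above. By \eqref{eq:approx}, its function $\Lambda$ is at least $\varphi-\epsilon_k$ on $[0,\infty)$, where $\epsilon_k=\hat\pi((k,\infty))\mu((0,1])\to0$. The process $X^{n,k}(x)$ stays finite, so Lemma~\ref{lem:mix}(1) gives
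\[\E[h(X^{n,k}_t(x))]\ge\E\int_0^t\varphi(X^{n,k}_s(x))\dd s-\epsilon_kt.\]
Taking the three limits in \eqref{eq:def}, we obtain $\E_\infty[h(\Xe_t)]\ge\E_\infty\int_0^t\varphi(\Xe_s)\dd s$. If $\infty$ were absorbing, this would read $0\ge\kappa t$. So it is non-absorbing, and instantaneous by Theorem~\ref{thm:ext}(1).\qed

\subsection{Proof of Theorem \ref{thm:zero}}

Suppose first that $\hat\Phi(0)>0$. Then $\cX\ee^1(0)\ne0$, so $0$ is non-absorbing by (S1), and hence instantaneous. Moreover $\hat U$ is finite and $\Sigma(z)/z\le C(1+z)$. Dominated convergence gives $\varrho(x)\to0$, so case (ii) does not occur.

Assume now $\hat\Phi(0)=0$. For $c\in[0,1]$, take $\mu_c(\dd z)=\one_{(1,\infty)}(z)z^{-1}\hat U_c(\dd z)$. These measures are non-zero and dominated by $\mu_0$, which is finite because $\int(1-e^{-z})z^{-1}\hat U(\dd z)=\int_0^1\dd u/\hat\Phi(u)$. Let $h^c\le h^0$ and $\Lambda_c$ be the functions associated with $\mu_c$ and the pair $(\Psi,\hat\Psi-c)$. Then
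\[\Lambda_c(x)=\int_{(1,\infty)}e^{-xz}\Big(c+\hat\Phi(x)+x\frac{\Phi(z)}z-\hat\Sigma(x)-x\frac{\Sigma(z)}z\Big)\hat U_c(\dd z),\qquad x<\infty.\]
For $x\ge\delta>0$, the integrand is at most $C(1+xz)^2e^{-xz}\le C'e^{-\delta z/2}$ in absolute value. So $\Lambda_c$ is bounded on $[\delta,\infty]$, uniformly in $c$. For $0<x\le1$, the positive terms integrate to at most $1+\Phi(1)x/\hat\Phi(x)\le1+\Phi(1)/\hat\Phi(1)$, and for $x=0$ to at most $1$. Hence \eqref{eq:onesided} holds.

Define $\varrho_c\le\varrho$ in the same way as $\varrho$, with $\hat U_c$ in place of $\hat U$, and put $\varrho_c(0)=0$. By \eqref{eq:WU}, for $(x,c)\ne(0,0)$,
\begin{equation}\label{eq:zero}
|\Lambda_c(x)-1+\varrho_c(x)|\le\big(c+\hat\Phi(x)+x\Sigma(1)\big)\hat U([0,1])+\frac{\hat\Sigma(x)+x\Phi(1)}{c+\hat\Phi(x)}.
\end{equation}
The right-hand side tends to $0$ as $(x,c)\to(0,0)$, because $\neg\hH_1$ forces $x/\hat\Phi(x)\to0$. Since $\Lambda_0(0)=0$, statement (ii) follows from \eqref{eq:zero} with $c=0$ and Lemma~\ref{lem:mix}(2).

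In case (i), \eqref{eq:zero} provides $\kappa,\delta>0$ such that $\Lambda_c\ge\kappa$ on $[0,\delta]$, including at $0$, for all $0<c\le\delta$. There is thus one function $\varphi\in\mathrm{C}([0,\infty])$ with $\varphi(0)=\kappa$ and $\varphi\le\Lambda_c$ for all these $c$. Let $X^c$ be the process \eqref{eq:def} for $(\Psi,\hat\Psi-c)$, started at $0$. By Lemma~\ref{lem:mix}(1),
\[\E[h^0(X^c_t)]\ge\E[h^c(X^c_t)]\ge\E\int_0^t\varphi(X^c_s)\dd s.\]
As $c\downarrow0$, Theorem~\ref{thm:ext}(3) yields $\E_0[h^0(\Xe_t)]\ge\E_0\int_0^t\varphi(\Xe_s)\dd s$. If $0$ were absorbing, this would read $0\ge\kappa t$. So it is non-absorbing, and hence instantaneous.\qed

\section{Classification of the boundaries}\label{sec:class}

Let $\Ye$ be the extension of $\Ym$ given by Theorem~\ref{thm:ext} for the pair $(\hat\Psi,\Psi)$.

\begin{cor}\label{cor:access}\
\begin{enumerate}[(1)]
\item Under $\neg\HH_2$, the boundary $0$ is accessible for $\Xm$ if $\overline\theta_{\hat\Phi,\Sigma}<1$, and inaccessible if $\underline\theta_{\hat\Phi,\Sigma}>1$. Under $\HH_2$ it is inaccessible.
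\item Under $\neg\HH_1$, the boundary $\infty$ is accessible for $\Xm$ if $\overline\varrho_{\hat\Sigma,\Phi}<1$, and inaccessible if $\underline\varrho_{\hat\Sigma,\Phi}>1$. Under $\HH_1$ it is inaccessible.
\end{enumerate}
\end{cor}

\begin{proof}
For $x\in(0,\infty)$, the duality \eqref{eq:dual} for $\Ye$ gives
\[\PP_x(\Xm_t=0)=\E^\infty[e^{-\Ye_tx}],\qquad\PP_x(\Xm_t=\infty)=1-\E^0[e^{-\Ye_tx}].\]
So a boundary is inaccessible for $\Xm$ if the opposite one is absorbing for $\Ye$, and accessible otherwise. Apply Theorems~\ref{thm:ext}(2), \ref{thm:infty} and \ref{thm:zero} to $\Ye$.
\end{proof}

\begin{cor}\label{cor:class}
Assume $\neg\HH_1$, $\neg\hH_2$, $\hH_1$ and $\HH_2$. Then $\Xe$ is absorbed at $0$, $\Ye$ is absorbed at $\infty$, and their other boundaries behave as follows.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
Condition & $\infty$ for $\Xe$ & $0$ for $\Ye$\\\hline
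$\underline\varrho_{\hat\Sigma,\Phi}>1>\overline\theta_{\Phi,\hat\Sigma}$ & entrance & exit\\\hline
$\max\big(\overline\varrho_{\hat\Sigma,\Phi},\overline\theta_{\Phi,\hat\Sigma}\big)<1$ & regular & regular\\\hline
$\underline\theta_{\Phi,\hat\Sigma}>1>\overline\varrho_{\hat\Sigma,\Phi}$ & exit & entrance\\\hline
\end{tabular}
\end{center}
\end{cor}

\begin{proof}
The first two claims are Theorem~\ref{thm:ext}(2). They imply that the remaining boundary of each extension is accessible exactly when it is so for the minimal process. Now combine Theorems~\ref{thm:infty} and \ref{thm:zero} with Corollary~\ref{cor:access}, for both orders of the mechanisms.
\end{proof}

This is \cite[Corollary 7.1]{FR}, without its hypothesis $\mathrm{a}=\hat{\mathrm{a}}=0$. The last remark matches the processes of the two papers.

\begin{rem}
In \cite{FR}, the process $X^{\mathrm{e}\infty}$ is defined under $\neg\hH_2$ and $\hH_1$, and $X^{\mathrm{e}0}$ under $\neg\HH_2$, $\HH_1$ and $\mathrm{a}=0$. They are limits of minimal processes with mechanisms $(\Psi^n,\hat\Psi)$ and $(\Psi,\hat\Psi-c_n)$, started at the boundary by a monotone limit in the initial value. These are the approximations of Theorem~\ref{thm:ext}(3). Indeed, for $(\Psi^n,\hat\Psi)$ there is no explosion and $0$ is absorbing. For $(\Psi,\hat\Psi-c_n)$ both boundaries are inaccessible by Corollary~\ref{cor:access}, because $\Sigma(u)=o(u^2)$ gives
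\[\underline\theta_{\hat\Phi+c_n,\Sigma}\ge\liminf_{x\to\infty}\,c_nx\int_x^\infty\frac{\dd u}{\Sigma(u)}=\infty.\]
Hence $X^{\mathrm{e}\infty}$ and $X^{\mathrm{e}0}$ have the law of $\Xe$.

The assertion in \cite[Theorem 5.5]{FR} that $\infty$ is absorbing should be read under $\hH_2$, which is invoked in its proof but not listed in its statement. It is then Theorem~\ref{thm:ext}(2). Some such condition is necessary: for $\Psi(y)=y^{3/2}$ and $\hat\Psi(x)=x^2$, the process satisfying \eqref{eq:dual} leaves $\infty$, by Theorem~\ref{thm:infty}.
\end{rem}

\end{document}
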